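\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{mathpazo}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\title{A Short Proof of a Stronger Bound on Distance Preservers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A distance preserver for $p$ pairs of vertices in an $n$-vertex undirected
unweighted graph is a subgraph that retains the distance of each pair.
Chen, Chen, Tan, and Yang recently proved that $O(n^{8/9}p^{4/9})$ edges
suffice when $n^{1/2}\le p\le n$. We give a short, self-contained proof of
their theorem. The proof yields the stronger bound $O(n^{5/6}p^{1/2})$,
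which they had obtained under the additional assumption that the shortest
paths are edge-disjoint. It consists of two applications of one counting
lemma, linked by a greedy assignment of weights to the vertices.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider an undirected unweighted graph $G=(V,E)$ on $n$ vertices, together
with a set $P$ of $p$ vertex pairs, called \emph{demands}. A
\emph{distance preserver} of $(G,P)$ is a spanning subgraph $H\subseteq G$
such that
\[
  \dist_H(s,t)=\dist_G(s,t)\qquad\text{for all }(s,t)\in P.
\]
We ask how many edges such a subgraph may need, in terms of $n$ and $p$.

Coppersmith and Elkin~\cite{CE06} posed this question and proved the upper
bound $O(\min\{n+n^{1/2}p,\,np^{1/2}\})$. Bodwin and Vassilevska
Williams~\cite{BVW21} obtained $O(n^{2/3}p^{2/3}+np^{1/3})$ and conjectured
that the second term can be replaced by $n$. These two results confirm the
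conjecture for $p\le n^{1/2}$ and for $p\ge n$, respectively.

For the range in between, Chen, Chen, Tan, and Yang~\cite{CCTY26} recently
proved the bound $O(n^{8/9}p^{4/9})$. They first show that a minimal
preserver made of edge-disjoint shortest paths has $O(n^{5/6}p^{1/2})$
edges when $n^{2/3}\le p\le n$. A considerably longer argument then deals
with shared edges, at a polynomial loss. We show that both the longer
argument and the loss can be avoided.

\begin{theorem}\label{thm:main}
If $n^{1/2}\le p\le n$, then any $p$ demands in an $n$-vertex undirected
unweighted graph have a distance preserver with $O(n^{5/6}p^{1/2})$ edges.
In particular, they have one with $O(n^{8/9}p^{4/9})$ edges.
\end{theorem}

The second statement is the main theorem of~\cite{CCTY26}. It follows from
the first because $n^{5/6}p^{1/2}=(p/n)^{1/18}\cdot n^{8/9}p^{4/9}$. The
first statement improves on all the bounds above for $n^{2/3}\ll p\ll n$.
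It does not reach the conjectured bound.

\paragraph{Comparison with the previous proof.}
The proof in~\cite{CCTY26} is an induction on $p$. Each inductive step
repeatedly deletes demands and recomputes the preserver. The batches to be
deleted are found by passing to a core of ``loyal'' edges and applying a
ball-growth lemma, a charging argument, a clustering, and a partial set
cover. We instead fix one minimal preserver and count its edges directly.
There is no induction or demand removal, and shared edges need no separate
treatment.

Several ingredients come from earlier work. Charging each edge to a demand
that requires it, the distance-difference argument behind
Lemma~\ref{lem:count}, and the use of many high-degree vertices with a
common neighbor are due to~\cite{BVW21}. Restricting the count to a vertex
subset in order to force quadratic growth is due
to~\cite[Section~4]{CCTY26}, and Claim~\ref{clm:light} adapts that argument.
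The greedy selection in Lemma~\ref{lem:weights} is the one from the Vitali
covering lemma, and both papers use clusterings of this kind. The plan of
applying a weak bound inside small regions and bounding the crossings
between regions recalls the proof of the Szemer\'edi--Trotter theorem by
cuttings~\cite{CEG90}. What we add is the weight function of
Lemma~\ref{lem:weights}, and its use on subpaths that contain a fixed
number of charged edges.

\paragraph{Related Work.}
Preservers for all pairs of distant vertices were studied in~\cite{BCE05}.
See~\cite{Bod21} for preservers of linear size and~\cite{HXX25} for
directed graphs. The paper~\cite{CCTY26} also contains results on additive
spanners, which we do not revisit.

\paragraph{Organization.}
Section~\ref{sec:overview} describes the argument informally, and
Section~\ref{sec:prelim} sets up notation. Section~\ref{sec:lemmas} proves
the two lemmas, from which Section~\ref{sec:main} derives
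Theorem~\ref{thm:main}. Appendix~\ref{app} recalls the proof of the
Coppersmith--Elkin bound, which covers the range $p\le n^{2/3}$.

\section{Technical Overview}\label{sec:overview}

\subsection*{The earlier framework}

Every edge of a minimal preserver is required by some demand, which we call
its owner. Paths that start close together can seldom enter a common vertex
through edges that they own, so they must spread out. In particular,
average degree about $d$ gives $d^2$ paths that start next to one vertex.
If each of them continues through $h=O(d)$ edges that it owns, then
together they visit $\Omega(dh^2)$ vertices.

If every path owns all of its edges, this says that a ball of radius about
$h$ is large. In general, a path may travel arbitrarily far before it
collects $h$ of its own edges, and no single radius suits all paths.

\subsection*{Step 1: Fixing a volume instead of a radius}

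We choose a volume $L$ and weight the vertices so that any $L$ of them
include two at weighted distance $\Omega(1)$. Roughly, the vertices near an
$L$-element set of diameter $r$ get weight $1/r$. The spreading argument
bounds the number of visits of paths to this region by a quantity
proportional to $r$, and the two factors of $r$ cancel. As a result the
paths have total weight $O(n^2/L^2)$, provided that we ignore the part of
each path containing its last $L$ owned edges.

\subsection*{Step 2: Heavy and light windows}

The window of an edge is the subpath of its owner's path that begins with
that edge and contains $h$ owned edges. By Step~1, few windows have large
weight. If many windows had small weight, then $d^2$ of them would start
next to one vertex. They would place $\Omega(dh^2)$ vertices at small
weighted distance from each other, which is impossible when $L$ is a small
constant times $dh^2$.

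\section{Preliminaries}\label{sec:prelim}

We assume that $G$ is simple and $n\ge2$. Demands whose endpoints are equal
or disconnected impose no constraint and are discarded. From now on, $p$
is used only as an upper bound on the number of demands. For small $p$ we
use the following classical result.

\begin{lemma}[\cite{CE06}]\label{lem:CE}
Any $p$ demands in an $n$-vertex undirected unweighted graph have a
distance preserver with at most $n+p\sqrt n$ edges.
\end{lemma}

\paragraph{Minimal Preservers and Owners.}
Fix a distance preserver $H$ of $(G,P)$ from which no edge can be deleted.
All paths, neighbors, and distances below refer to $H$. The diameter
$\diam(S)$ of a set $S\subseteq V$ is the largest distance between two of
its vertices. For each demand $q$, fix a shortest path $\pi(q)$ and a
direction along it.

By minimality, each edge of $H$ lies on all shortest paths of some demand.
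Choose one such demand $q$ as the \emph{owner} of the edge, and direct the
edge as on $\pi(q)$. We write $(y,x)$ for an edge with tail $y$ and head
$x$. These directions serve only for counting, and distances remain
undirected.

\begin{observation}\label{obs:unique}
Suppose that $q$ owns $(y,x)$ and that $s$ comes before $x$ on $\pi(q)$.
Then $y$ is the only neighbor of $x$ that is closer to $s$ than $x$ is.
\end{observation}

\begin{proof}
Any other such neighbor would give a shortest $s$--$x$ path avoiding the
edge $(y,x)$. Substituting it into $\pi(q)$ would give a shortest path for
$q$ that avoids an edge owned by $q$.
\end{proof}

\begin{definition}[Rays]
A \emph{ray} is a pair $(s,q)$, where $q$ is a demand and $s$ is a vertex
of $\pi(q)$. The ray \emph{starts} at $s$. It \emph{reaches} a vertex $x$
if $x$ comes after $s$ on $\pi(q)$ and is the head of an edge owned by $q$.
\end{definition}

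\section{Technical Lemmas}\label{sec:lemmas}

The first lemma expresses the spreading of paths. It is a variant of the
bound of~\cite{BVW21} for sources of small diameter, in the localized form
of~\cite{CCTY26}.

\begin{lemma}[Counting rays]\label{lem:count}
Let $r,h\ge1$ be integers, and let $S,U\subseteq V$ with $\diam(S)\le r$.
The number of rays that start in $S$ and reach at least $h$ vertices of $U$
is at most
\[
  \frac{2r\,|U|\,(h+|S|)}{h^2}.
\]
\end{lemma}

The second lemma supplies the weights. Given weights on the vertices, the
\emph{weight} of a path is the sum of the weights of its vertices.

\begin{lemma}[Vertex weights]\label{lem:weights}
Let $L\ge2$ be an integer, and call a ray \emph{long} if it reaches at
least $L$ vertices. There is a weight function $w\colon V\to\mathbb R_{\ge0}$
with the following properties.
\begin{enumerate}[label=(\alph*)]
\item Every set of at least $L$ vertices contains two vertices that are not
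joined by any path of weight less than $1/2$.
\item The sum of $w(s)$ over all long rays $(s,q)$ is at most $12n^2/L^2$.
\end{enumerate}
\end{lemma}

\subsection{Proof of the Counting Lemma}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Suppose that there are $N>0$ such rays. Let each of them \emph{mark}
exactly $h$ vertices of $U$ that it reaches. Let $T$ be the number of
triples $(R,R',x)$ in which the rays $R$ and $R'$, possibly equal, both
mark $x$. There are $Nh$ marks in total, so the Cauchy--Schwarz inequality
gives $T\ge(Nh)^2/|U|$.

For an upper bound on $T$, fix $R=(s,q)$ and count the choices of
$R'=(s',q')$ and $x$. Since $\pi(q)$ is a shortest path, it has at most
$r+1\le2r$ vertices in $S$. Hence at most $2rh$ choices have $q'=q$.

To count the choices with $q'\ne q$, fix also $s'\in S$ and put
\[
  \varphi(v)=\dist(s',v)-\dist(s,v).
\]
As $v$ moves forward from $s$ along $\pi(q)$, each step increases
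$\dist(s,v)$ by exactly one and $\dist(s',v)$ by at most one. So $\varphi$
never increases. Its values are integers in $[-r,r]$, so it strictly
decreases at most $2r$ times.

Suppose that $R$ and $(s',q')$ both mark $x$. By
Observation~\ref{obs:unique}, $x$ has exactly one neighbor $y'$ closer to
$s'$, and $q'$ is the owner of $(y',x)$. Thus $x$ determines $q'$. The edge
$(y,x)$ of $\pi(q)$ is owned by $q\ne q'$, so $y\ne y'$. It follows that
$\dist(s',x)\le\dist(s',y)$, and therefore $\varphi(x)<\varphi(y)$. Hence
each $s'$ admits at most $2r$ choices of $q'$ and $x$.

Altogether $(Nh)^2/|U|\le T\le N(2rh+2r|S|)$, which is the claimed bound
on $N$.
\end{proof}

\subsection{Proof of the Weighting Lemma}

\begin{proof}[Proof of Lemma~\ref{lem:weights}]
Scan the $L$-element subsets of $V$ that have finite diameter, in
nondecreasing order of diameter. Keep a set if it is disjoint from all sets
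kept earlier. Let $X_1,\dots,X_t$ be the kept sets and
$1\le r_1\le\dots\le r_t$ their diameters. Then $tL\le n$.

Let $B_i$ be the set of vertices within distance $r_i$ of $X_i$, and let
$W_i=B_i\setminus(B_1\cup\dots\cup B_{i-1})$. Give weight $1/r_i$ to the
vertices of $W_i$, and weight $0$ to vertices outside all the $W_i$. Since
the $r_i$ are nondecreasing, every vertex of $B_i$ has weight at least
$1/r_i$.

For (a), it suffices to consider a set $Y$ of exactly $L$ vertices and of
finite diameter. Whether or not $Y$ was kept, it shares a vertex $y$ with
some $X_i$ such that $r_i\le\diam(Y)$. By the triangle inequality, some
$y'\in Y$ has $\dist(y,y')\ge r_i/2$. The first $\lceil r_i/2\rceil$
vertices of any path from $y$ to $y'$ lie in $B_i$, so the path has weight
at least $1/2$.

For (b), note that $\diam(W_i)\le3r_i$. Apply Lemma~\ref{lem:count} with
$S=W_i$, $U=V$, $r=3r_i$, and $h=L$. It shows that at most
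$6r_in(L+|W_i|)/L^2$ long rays start in $W_i$. Each of them contributes
$1/r_i$ to the sum in (b). The $W_i$ are disjoint, so the sum is at most
\[
  \sum_{i=1}^t\frac{6n(L+|W_i|)}{L^2}
  \le\frac{6n(tL+n)}{L^2}\le\frac{12n^2}{L^2}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

If $n^{1/2}\le p\le n^{2/3}$, then $n\le p\sqrt n\le n^{5/6}p^{1/2}$, and
Lemma~\ref{lem:CE} suffices. Assume from now on that $n^{2/3}\le p\le n$.

\subsection{Parameters and Windows}

Set
\[
  k=\big\lceil (n/p)^{1/2}\big\rceil,\qquad
  d=\big\lceil p^{1/2}n^{-1/6}\big\rceil,\qquad
  h=5k,\qquad L=dk^2.
\]
We have $1\le(n/p)^{1/2}\le n^{1/6}\le p^{1/2}n^{-1/6}$. Hence $k\le d$ and
$L\ge d\ge2$, and rounding up changes $k$ and $d$ by a factor of at most
two. Let $w$ be the weight function of Lemma~\ref{lem:weights} for this $L$.

Let $e_1,\dots,e_\ell$ be the edges owned by a demand $q$, in their order
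along $\pi(q)$. Call $e_j$ \emph{late} if $j>\ell-L-h$. If $e_j$ is not
late, its \emph{window} is the subpath of $\pi(q)$ from the tail of $e_j$
to the head of $e_{j+h-1}$. Call such an edge and its window \emph{heavy}
if the window has weight at least $1/8$, and \emph{light} otherwise.

Every edge of $H$ is late, heavy, or light. At most $p(L+h)$ edges are
late, and we now bound the other two classes.

\subsection{Heavy and Light Edges}

\begin{claim}\label{clm:heavy}
At most $96(h+1)n^2/L^2$ edges are heavy.
\end{claim}

\begin{proof}
Consider the edges $e_1,\dots,e_\ell$ owned by a demand $q$. If $s$ lies in
the window of $e_j$, then the ray $(s,q)$ reaches the heads of
$e_{j+h},\dots,e_\ell$. This ray is long, because $e_j$ is not late.
Moreover, the windows of $e_i$ and $e_j$ are vertex-disjoint when $j>i+h$,
so $s$ lies in at most $h+1$ windows of edges owned by $q$. By
Lemma~\ref{lem:weights}(b), the weights of all windows of all demands sum
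to at most $12(h+1)n^2/L^2$. Each heavy edge contributes at least $1/8$ to
this sum.
\end{proof}

\begin{claim}\label{clm:light}
Fewer than $2nd$ edges are light.
\end{claim}

\begin{proof}
Suppose otherwise. Call a vertex \emph{busy} if it is the tail of at least
$d$ light edges. Fewer than $nd$ light edges have a tail that is not busy,
so more than $nd$ have a busy tail. At least $d$ of the latter share a head
$u$. Thus there is a set $S$ of exactly $d$ busy vertices such that $(s,u)$
is a light edge for every $s\in S$. In particular, $\diam(S)\le2$.

Let $U$ be the set of all vertices in windows of light edges with tail in
$S$. There are at least $d^2$ such edges. An edge of this kind with tail
$s$ and owner $q$ gives a ray $(s,q)$ that reaches at least $h$ vertices of
$U$. Distinct edges give distinct rays, since only one edge of $\pi(q)$
leaves $s$. By Lemma~\ref{lem:count} with $r=2$, and since $h=5k\le5d$,
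\[
  d^2\le\frac{4|U|(h+d)}{h^2}\le\frac{24\,d\,|U|}{25k^2}.
\]
Hence $|U|>dk^2=L$.

On the other hand, each $x\in U$ lies in a light window that starts at some
$s\in S$, and the light window of $(s,u)$ contains both $s$ and $u$. The
union of these two windows contains a path from $x$ to $u$, whose weight is
less than $1/4$. Any two vertices of $U$ are therefore joined by a path of
weight less than $1/2$. This contradicts Lemma~\ref{lem:weights}(a).
\end{proof}

\subsection{Completing the Proof}

Adding up the three classes gives
\[
  |E(H)|\le p(L+h)+\frac{96(h+1)n^2}{L^2}+2nd
  =O\!\left(pdk^2+\frac{n^2}{d^2k^3}+nd\right).
\]
Since $k=\Theta((n/p)^{1/2})$ and $d=\Theta(p^{1/2}n^{-1/6})$, each of the
last three terms is $\Theta(n^{5/6}p^{1/2})$. This proves
Theorem~\ref{thm:main}.\qed

\appendix
\section{Remaining Proofs}\label{app}

We include the argument of~\cite{CE06} so that the paper relies on no
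outside result.

\begin{proof}[Proof of Lemma~\ref{lem:CE}]
Perturb the edge lengths of $G$ slightly so that shortest paths become
unique and are still shortest for the original lengths. Let
$\rho_1,\rho_2,\dots$ be the resulting paths for the demands, each with a
fixed direction. If two of them share two vertices, they share the subpath
between those vertices. Their union is a distance preserver, with $m$
edges, say. Assign each of its edges to the first path that contains it,
and direct the edge along that path.

Two distinct edges entering the same vertex $x$ are assigned to different
paths $\rho_i$ and $\rho_j$, say with $i<j$. The edge assigned to $\rho_j$
is not on $\rho_i$, so $x$ is the first vertex of $\rho_j$ that lies on
$\rho_i$. Thus $(i,j)$ determines $x$ and both edges. Writing $a(x)$ for
the in-degree of $x$ and using the Cauchy--Schwarz inequality, we obtain
\[
  \frac{m^2}{n}-m\le\sum_{x\in V}a(x)\big(a(x)-1\big)\le p^2.
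\]
Hence $m(m-n)\le np^2$, which gives $m\le n+p\sqrt n$.
\end{proof}

\end{document}
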